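\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pooling}{\textsc{pooling}}
\newcommand{\lo}{\underline{b}}
\newcommand{\hi}{\overline{b}}

\title{Irrationality and the Limits of Approximation in Pooling Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pooling network mixes raw materials in intermediate tanks, and mixes the contents of the tanks again into products that must meet quality specifications. Finding a most profitable flow is the pooling problem, a classical problem of non-convex optimisation. It is strongly \NP-hard, and Dey and Gupte (2015) gave an $n$-approximation for networks with $n$ products. No matching completeness result was known. For one quality attribute and in-degrees (or out-degrees) at most two, even \NP-hardness was open.

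We prove that the problem is complete for the existential theory of the reals ($\ER$), already with one attribute, unit capacities, and all in-degrees and out-degrees at most two. We then turn to approximation. Every factor below $n$ is $\ER$-hard, and rational flows can lose the full factor $n$. With one attribute, rational flows of polynomial size come within any exponentially small error of the optimum. With two attributes, some constant factor is already $\ER$-hard.
\end{abstract}

\section{Introduction}
Refineries, mines and food plants seldom have a separate tank for each raw material. Several materials share a tank, and every product drawn from that tank receives the same mixture. Haverly \cite{Haverly} observed that this one feature makes a linear blending model non-convex. His \emph{pooling problem} has since become a standard test case for global optimisation; see \cite{GADC} for a survey.

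An instance is a network with three layers. \emph{Inputs} supply materials with known values of some \emph{attributes}, such as sulphur content. \emph{Pools} mix these materials. \emph{Outputs} mix the contents of pools, and each output bounds the attributes of what it receives. The goal is a flow of maximum profit that respects these bounds and the capacities.

The problem is strongly \NP-hard \cite{AH}, and many special cases have been classified as polynomial or \NP-hard \cite{Haugland,HH,BKR}. Two gaps remain in this work. First, the lower bounds are not matched by membership in \NP. An optimal flow is not an obvious certificate, since it may be irrational. Second, the sparsest networks have resisted classification. Following Haugland, Boland, Kalinowski and Rigterink \cite{BKR} ask whether the problem is polynomially solvable with one attribute and in-degrees at most two. They ask the same for out-degrees at most two.

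\subsection{Our Contributions}
We close both gaps with one reduction. The right class turns out to be $\ER$, which captures the solvability of polynomial systems over the reals.
\begin{quote}
\textbf{Main Theorem 1 (informal).} \emph{The pooling problem is $\ER$-complete, even with one attribute, unit capacities, three distinct input qualities, and all in-degrees and out-degrees at most two.}
\end{quote}
So the problem is not in \NP\ unless $\NP=\ER$. Both questions above have a negative answer unless $\textsf{P}=\NP$, even when the two degree restrictions are imposed together. The degree bound is tight, because the problem is polynomial when each pool has in-degree or out-degree one \cite{DG,Haugland}. The reduction also shows that every real algebraic number in $[0,1]$ is forced as an optimal arc flow in some such network.

One might hope that these numerical difficulties disappear under approximation. Dey and Gupte \cite{DG} approximate the optimum within a factor $n$, the number of outputs. They rule out a factor $n^{1-\varepsilon}$ unless \NP\ has randomised polynomial-time algorithms. We show that their algorithm is exactly optimal, and that nondeterminism does not help.
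\begin{quote}
\textbf{Main Theorem 2 (informal).} \emph{For every $n\ge2$, approximating the pooling problem with $n$ outputs within any factor below $n$ is $\ER$-hard. There are instances in which every rational feasible flow loses a factor $n$.}
\end{quote}
This theorem uses many attributes. Our last main result determines how many are needed for irrationality to obstruct approximation. Here an output may bound each attribute from both sides.
\begin{quote}
\textbf{Main Theorem 3 (informal).} \emph{With one attribute, there is always a rational flow within a factor $1-\varepsilon$ of optimal, of size polynomial in the instance and $\log(1/\varepsilon)$. With two attributes, approximation within some constant factor is $\ER$-hard.}
\end{quote}

\smallskip\noindent\textbf{Significance of Our Results.} A common way to find good blends is to restrict the mixtures to a grid and solve a mixed-integer linear program \cite{DG,GADC}. Our results give the worst-case limits of this approach. With one attribute, polynomially many bits per pool quality suffice for any exponentially small error. With two attributes, a constant fraction of the profit can be out of reach of every rational grid. In general, no rational grid guarantees more than the best way of serving a single output.

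\smallskip\noindent\textbf{Technical and Conceptual Innovations.} At a node of degree two, a tight capacity can copy a number or complement it, but it cannot add two variables. We therefore move to an arithmetic basis of products and complements. Each variable circulates on a cycle of inputs and pools. Each constraint is a cycle of pools and outputs with one free splitting ratio, and eliminating that ratio compares two products. For the factor $n$, we arrange that any two served outputs together reveal a solution of a polynomial system. This creates the whole gap without a PCP theorem. For one attribute, we round the pool qualities at a carefully chosen scale and repair the flow by only ever decreasing it.

\smallskip\noindent\textbf{Outline.} Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:exact} and~\ref{sec:threshold} prove the first two main theorems. Sections~\ref{sec:one} and~\ref{sec:two} prove the two halves of the third. Section~\ref{sec:conclusions} lists open questions, and Appendix~\ref{apx:pools} treats networks with two pools.

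\section{Related Work}\label{sec:related}
Alfaki and Haugland \cite{AH} prove strong \NP-hardness for a single pool with many attributes. Haugland \cite{Haugland} proves it for one attribute and pools of in-degree and out-degree at most six. He also proves it for in-degrees at most two, and for out-degrees at most two, in both cases with no bound on the number of attributes. These are the results closest to our first theorem. Polynomial cases appear in \cite{HH,BKR,BM}, and \cite{BKR} tabulates the known boundary. Dey and Gupte \cite{DG} give the approximation bounds quoted above. The description of a pool by a rank-one matrix, which we use in Section~\ref{sec:threshold}, is studied by Dey, Kocuk and Santana \cite{DKS}. We know of no earlier $\ER$-hardness result for pooling.

The class $\ER$ is surveyed in \cite{SCM}. Our exact reductions start from the problem \textsc{etr-inv} of Abrahamsen, Adamaszek and Miltzow \cite{AAM}. Stade \cite{Stade} recently proved a PCP theorem for that problem, which we need only in Section~\ref{sec:two}. Dorfer et al.\ \cite{DHKMV} use his theorem to obtain hardness gaps for collinearity constraints on points in the plane, and they formalise nondeterministic approximation schemes. Our planar gadgets follow the tradition of von Staudt's constructions, as used by Mn\"ev \cite{Mnev}. They differ in that one point of every collinear triple is a constant, which must lie between the other two.

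\section{Model and Preliminaries}\label{sec:model}
\subsection{Pooling Networks}
\begin{definition}
A \emph{pooling network} is a directed graph on inputs $I$, pools $L$ and outputs $J$, with arcs $E\subseteq(I\times L)\cup(L\times J)$. Every node and arc has a non-negative rational capacity, and every arc $e$ has a rational profit $w_e$ of either sign. There are $K$ attributes. Each input $i$ has a \emph{quality} $\lambda_i\in\mathbb{Q}^K$. Each output $j$ has vectors of bounds $\lo_j\le\hi_j$. Their entries are rational, except that a lower bound may be $-\infty$ and an upper bound may be $+\infty$.
\end{definition}
An arc from an input directly to an output can be modelled by subdividing it with a pool. We write $n=|J|$.

A \emph{flow} is a vector $f\in\mathbb{R}_{\ge0}^E$ that is conserved at the pools and respects all capacities. Let $F_v$ be the amount passing through node $v$. The flow is \emph{feasible} if there are \emph{pool qualities} $q_p\in\mathbb{R}^K$ with
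\begin{align}
\sum_i f_{ip}(\lambda_i-q_p)&=0 &&\text{for all }p\in L,\label{eq:pool}\\
\lo_jF_j\le\sum_p f_{pj}\,q_p&\le\hi_jF_j &&\text{for all }j\in J.\label{eq:out}
\end{align}
The inequalities are read coordinate-wise, and infinite bounds are omitted. The quality of an empty pool is arbitrary. Output $j$ is \emph{served} if $F_j>0$. The \emph{throughput} of $f$ is $|f|=\sum_jF_j$, and its \emph{profit} is $\sum_e w_ef_e$.

The feasible flows form a compact set containing $0$, so the maximum profit $\OPT\ge0$ is attained. The problem \pooling\ asks whether $\OPT\ge\tau$ for a given rational $\tau$. In all our hardness results, arcs entering outputs have profit $1$ and other arcs have profit $0$, so that profit equals throughput.

\subsection{Irrationality}
A small network already shows that rational flows do not suffice. It also introduces the cycles used in our main reduction.

\begin{figure}[htb]
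\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\foreach \kk/\lam/\bd in {1/1/{\frac18},2/0/{\frac18},3/0/{\frac34}}{
 \node[v,label=left:{$\lam$}] (i\kk) at (0,-1.1*\kk) {$i_{\kk}$};
 \node[v] (p\kk) at (3,-1.1*\kk) {$p_{\kk}$};
 \node[v,label=right:{$\le\bd$}] (j\kk) at (6,-1.1*\kk) {$j_{\kk}$};}
\foreach \kk/\nx in {1/2,2/3,3/1}{
 \draw[->] (i\kk)--(p\kk); \draw[->,dashed] (i\nx)--(p\kk);
 \draw[->] (p\kk)--(j\kk); \draw[->,dashed] (p\nx)--(j\kk);}
\end{tikzpicture}
\caption{A network with one attribute and unit capacities. Input qualities are on the left and upper bounds are on the right.}
\label{fig:example}
\end{figure}

\begin{example}\label{ex:first}
In Figure~\ref{fig:example}, throughput $3$ requires one unit to pass through every node. Then the solid arcs on the left carry a common value $x$, and the dashed ones carry $1-x$. On the right the arcs carry $y$ and $1-y$. The pools have qualities $x$, $0$ and $1-x$, and the outputs have qualities
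\[
xy,\qquad (1-x)(1-y),\qquad x(1-y)+y(1-x).
\]
These sum to $1$, as do the bounds, so all bounds must be tight. Hence $xy=1/8$ and $x+y=1$. Throughput $3$ is therefore attainable, but only with $x=(2\pm\sqrt2)/4$.
\end{example}

\subsection{Approximation and Complexity}
The class $\ER$ consists of the decision problems that reduce in polynomial time to the solvability over $\mathbb{R}$ of a system of polynomial equations and inequalities with integer coefficients. It contains \NP\ and is contained in \textsf{PSPACE} \cite{Canny}. Conditions \eqref{eq:pool} and \eqref{eq:out} are polynomial in $(f,q)$, so \pooling\ is in $\ER$.

An \textsc{etr-inv} instance is a list of constraints of the forms $x=1$, $x+y=z$ and $xy=1$ on variables ranging over $[1/2,2]$. The variables in a constraint need not be distinct.

\begin{theorem}[\cite{AAM}]\label{thm:aam}
Deciding whether an \textsc{etr-inv} instance is satisfiable is $\ER$-complete.
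\end{theorem}

\begin{theorem}[\cite{Stade}]\label{thm:stade}
There is a constant $c<1$ for which it is $\ER$-hard to distinguish satisfiable \textsc{etr-inv} instances from those in which every assignment satisfies at most a fraction $c$ of the constraints.
\end{theorem}

We will mostly use the following standard variant. A \emph{unit system} is a list of constraints of the forms $x=1$, $x+y=z$ and $xy=z$ on variables ranging over $[0,1]$.

\begin{lemma}\label{lem:unit}
Deciding whether a unit system is satisfiable is $\ER$-hard.
\end{lemma}
\begin{proof}
Take an \textsc{etr-inv} instance. Introduce variables $e,h,g$ with $e=1$, $h+h=e$ and $hh=g$, so that $g=1/4$. Represent each variable $x$ by $X=x/2$. Enforce $X\ge1/4$ by $g+s_X=X$ with a new variable $s_X$. Then $x=1$, $x+y=z$ and $xy=1$ become $X+X=e$, $X+Y=Z$ and $XY=g$.
\end{proof}

We say that $\OPT$ is \emph{certifiable within $\rho\ge1$} on a class of networks if there is a polynomial-time verifier with the following property. Given a network and a bit string of polynomial length, it outputs a lower bound on $\OPT$, and for some string this bound is at least $\OPT/\rho$. A polynomial-time $\rho$-approximation algorithm gives such a verifier. So does the mere existence of $\rho$-approximate rational flows of polynomial size. Suppose it is $\ER$-hard to distinguish $\OPT\ge\tau$ from $\OPT\le\tau'$, where $\tau'<\tau/\rho$. Then $\OPT$ is not certifiable within $\rho$ unless $\NP=\ER$.

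The next result is due to Dey and Gupte. We recall the short argument because we use it again later.

\begin{proposition}[\cite{DG}]\label{prop:dg}
A rational feasible flow of profit at least $\OPT/n$ can be found in polynomial time.
\end{proposition}
\begin{proof}
Let $f$ be optimal. Define $f^j$ by keeping the flow on the arcs into $j$, deleting the flow into other outputs, and scaling the inflows of each non-empty pool $p$ by $f_{pj}/F_p$. Each $f^j$ is feasible and $f=\sum_jf^j$, so some $f^j$ has profit at least $\OPT/n$. For flows that serve only $j$, we have $\sum_pf_{pj}q_p=\sum_{i,p}f_{ip}\lambda_i$. The best such flow is therefore the solution of a linear program.
\end{proof}

\section{$\ER$-Completeness of Pooling}\label{sec:exact}
\begin{definition}
A network is \emph{regular} if it has one attribute, no lower bounds and all capacities equal to $1$, and its degrees are as follows. Every input and pool has exactly two outgoing arcs, and every pool and output has exactly two incoming arcs. A flow is \emph{full} if $F_v=1$ for every node $v$.
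\end{definition}
Counting arcs shows that a regular network has $|I|=|L|=|J|$. So a flow is full if and only if its throughput is $n$.

\begin{theorem}\label{thm:exact}
\pooling\ is $\ER$-complete. It is $\ER$-hard to decide whether a regular network with input qualities in $\{-1,0,1\}$ and upper bounds in $\{0,1\}$ has a full feasible flow.
\end{theorem}
Adding $1$ to all qualities and bounds makes the data non-negative, if that is preferred.

We begin by removing addition from the basis. A \emph{literal} is a variable $x$, its complement $1-x$, or the constant $1$. A \emph{product system} is a list of constraints $AA'\le BB'$, where $A,A',B,B'$ are literals and the variables range over $[0,1]$.

\begin{lemma}\label{lem:product}
From a unit system $\Phi$ one can compute in polynomial time a product system whose solutions, restricted to the variables of $\Phi$, are exactly the solutions of $\Phi$.
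\end{lemma}
\begin{proof}
An equation $AA'=BB'$ is a pair of allowed inequalities. This covers $x=1$ and $xy=z$. Replace $x+y=z$ by
\[
(1-x)\,u=y,\qquad (1-x)(1-u)=1-z,
\]
with a new variable $u$. Adding these equations gives $x+y=z$. Conversely, suppose $x+y=z\le1$. If $x<1$, take $u=y/(1-x)\in[0,1]$. If $x=1$, then $y=0$ and $z=1$, and any $u$ works.
\end{proof}

The next lemma turns a comparison of products into two blending conditions.

\begin{lemma}\label{lem:split}
Let $A,A',B,B'\ge0$. Then $AA'\le BB'$ if and only if some $\theta\in[0,1]$ satisfies
\begin{equation}\label{eq:split}
\theta A\le(1-\theta)B\qquad\text{and}\qquad(1-\theta)A'\le\theta B'.
\end{equation}
\end{lemma}
\begin{proof}
Suppose \eqref{eq:split} holds. If $0<\theta<1$, multiply the two inequalities and cancel $\theta(1-\theta)$. If $\theta=0$ then $A'=0$, and if $\theta=1$ then $A=0$. In every case $AA'\le BB'$.

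Conversely, let $AA'\le BB'$. If $A+B>0$, take $\theta=B/(A+B)$. The first inequality is then tight, and the second is equivalent to $AA'\le BB'$. If $A=B=0$, take $\theta=1$.
\end{proof}

All our gadgets are instances of one structure. Let $s_1,\dots,s_d$ be nodes of one layer and $t_1,\dots,t_d$ nodes of the next, with $d\ge2$. The \emph{ring} on these nodes consists of the arcs $(s_k,t_k)$ and $(s_{k+1},t_k)$, with indices modulo $d$. Figure~\ref{fig:example} consists of two rings.

\begin{observation}\label{obs:ring}
Along the arcs of a ring, every $s_k$ sends one unit and every $t_k$ receives one unit if and only if the following holds for some $\theta\in[0,1]$: every arc $(s_k,t_k)$ carries $\theta$, and every arc $(s_{k+1},t_k)$ carries $1-\theta$.
\end{observation}
Indeed, the arcs form a single even cycle on which any two consecutive flows must sum to $1$. We call $\theta$ the \emph{value} of the ring. Node $t_k$ receives a mixture with weight $\theta$ on $s_k$ and weight $1-\theta$ on $s_{k+1}$.

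\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Membership was noted in Section~\ref{sec:model}. By Lemmas~\ref{lem:unit} and~\ref{lem:product}, it suffices to reduce from a product system. Let the system have $m\ge1$ constraints. We may assume that it has a variable, and that every variable $x$ occurs in it (otherwise add $x\cdot1\le1\cdot1$).

Give each of the $4m$ occurrences of a literal a sign $\sigma$. It is $+1$ on the left of an inequality and $-1$ on the right. Assign each occurrence of $x$ or $1-x$ to the variable $x$, and each occurrence of $1$ to an arbitrary variable. An occurrence assigned to $x$ can then be written as $\alpha x+\beta(1-x)$ with $\alpha,\beta\in\{0,1\}$.

\emph{Variable rings.} For a variable $x$ with $d$ assigned occurrences, create a ring on new inputs $i_1,\dots,i_{2d}$ and new pools $p_1,\dots,p_{2d}$. For the $k$th occurrence, with data $\sigma,\alpha,\beta$, give $i_{2k-1}$ quality $\sigma\alpha$ and give $i_{2k}$ quality $\sigma\beta$. The pool $p_{2k-1}$ \emph{represents} this occurrence. If the ring has value $x$, this pool has quality $\sigma(\alpha x+\beta(1-x))$, which is the signed value of the literal. The pools with even index are called \emph{spacers}.

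\emph{Test rings.} For a constraint $AA'\le BB'$, take the four pools representing $A$, $B$, $B'$, $A'$, in this order. Join them by a ring to four new outputs with upper bounds $0,1,0,1$, as in Figure~\ref{fig:test}.

\emph{The spacer ring.} Join the $4m$ spacers by one more ring to $4m$ new outputs with upper bound $1$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=1pt,minimum size=9mm}]
\foreach \kk/\lam/\bd in {1/{A}/0,2/{-B}/1,3/{-B'}/0,4/{A'}/1}{
 \node[v] (p\kk) at (2.3*\kk,2) {$\lam$};
 \node[v] (j\kk) at (2.3*\kk,0) {$\le\bd$};}
\foreach \kk/\nx in {1/2,2/3,3/4,4/1}{
 \draw[->] (p\kk)--(j\kk); \draw[->,dashed] (p\nx)--(j\kk);}
\end{tikzpicture}
\caption{The test ring for $AA'\le BB'$. Pools (top) are labelled with their qualities and outputs (bottom) with their bounds. Solid arcs carry $\theta$ and dashed arcs carry $1-\theta$.}
\label{fig:test}
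\end{figure}

Set all capacities to $1$. Every input and every output lies on one ring, and every pool lies on one ring on each side. So the network is regular, with $8m$ nodes per layer. By Observation~\ref{obs:ring}, the full flows correspond to independent choices of a value in $[0,1]$ for each ring.

Read the values of the variable rings as an assignment. All qualities lie in $[-1,1]$, so no output with bound $1$ imposes a condition. If a test ring has value $\theta$, its first and third outputs impose
\[
\theta A-(1-\theta)B\le0\qquad\text{and}\qquad-\theta B'+(1-\theta)A'\le0.
\]
This is \eqref{eq:split}. By Lemma~\ref{lem:split}, an assignment extends to a full feasible flow if and only if it satisfies the product system.
\end{proof}

The reduction preserves solution sets, which tells us which numbers optimal flows may need.

\begin{corollary}\label{cor:universal}
Let $S\subseteq[0,1]^r$ be non-empty and defined by finitely many non-strict polynomial inequalities with integer coefficients. Then some regular network has $r$ arcs on which the flows of maximum throughput take exactly the values in $S$. Moreover, for every $k\ge1$ there is a regular network with $O(k)$ nodes in which every such flow has an entry of algebraic degree $2^k$.
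\end{corollary}
\begin{proof}
Write each inequality as $P\le Q$, where $P$ and $Q$ are non-zero polynomials with non-negative integer coefficients. Choose $2^s$ at least as large as both sums of coefficients. A unit system can compute $2^{-s}$, then each monomial times $2^{-s}$, and then $2^{-s}P$ and $2^{-s}Q$ by repeated addition. All intermediate values stay in $[0,1]$. A slack variable enforces the inequality.

Apply the reduction above, and take the arc $(i_1,p_1)$ in the ring of each original variable. Since $S$ is non-empty, the flows of maximum throughput are exactly the full feasible flows.

For the last claim use $e=1$, $x_0+x_0=e$ and $x_ix_i=x_{i-1}$ for $1\le i\le k$. Then $1/x_k$ is a root of $t^{2^k}-2$, which is irreducible by Eisenstein's criterion.
\end{proof}
In particular, $S$ may consist of any single real algebraic number in $[0,1]$.

\section{The Approximation Threshold in the Number of Outputs}\label{sec:threshold}
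We now show that Proposition~\ref{prop:dg} is optimal for every $n$.

\begin{theorem}\label{thm:threshold}
Let $n\ge2$. It is $\ER$-hard to distinguish networks with $n$ outputs and $\OPT=n$ from those with $\OPT\le1$. This holds with upper bounds only, and with pools of in-degree and out-degree two. The reduction takes time polynomial in $n$ and the size of the source instance. There is also such a network with $\OPT=n$ in which every rational feasible flow has profit at most $1$.
\end{theorem}

It is convenient to track where each material ends up. Suppose that every input $i$ has exactly one outgoing arc, leading to a pool $p$. The amount of material $i$ that reaches output $j$ is
\[
z_{ij}=f_{ip}f_{pj}/F_p,
\]
taken to be $0$ if $F_p=0$ or $(p,j)\notin E$. Note that $F_j=\sum_iz_{ij}$.

\begin{lemma}\label{lem:recipes}
Suppose that every input has exactly one outgoing arc.
\begin{enumerate}
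\item For each pool, the matrix $(z_{ij})$ indexed by its inputs and outputs is non-negative and has rank at most one. Apart from capacities, every choice of such matrices comes from a flow.
\item For any output $j$ and rationals $c_i$, the condition $\sum_ic_iz_{ij}\le0$ can be imposed by adding one attribute.
\end{enumerate}
\end{lemma}
\begin{proof}
The rank bound is immediate. A non-negative matrix of rank at most one can be written as $(a_ib_j)$ with $a,b\ge0$. Taking its row sums as the flows $f_{ip}$ and its column sums as the flows $f_{pj}$ gives $z_{ij}=a_ib_j$.

By \eqref{eq:pool}, we have $\sum_pf_{pj}q_p=\sum_iz_{ij}\lambda_i$. So it suffices to add an attribute that has value $c_i$ at input $i$, upper bound $0$ at $j$, and no other bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\Phi$ be a unit system in variables $x_1,\dots,x_r$. Create $n$ outputs of capacity $1$. For every pair of outputs $j<j'$, create a \emph{copy pool} for each variable $x_v$ and a \emph{product pool} for each constraint $x_ux_v=x_w$. Each of these pools has two private inputs and feeds exactly $j$ and $j'$. All remaining capacities are $2$, so they impose no further restriction.

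Label the entries of the matrix of each pool by indices in $\{0,\dots,r\}$ as follows. The first column belongs to $j$ and the second to $j'$.
\[
\text{copy pool: }\begin{pmatrix}0&0\\ v&v\end{pmatrix},\qquad
\text{product pool: }\begin{pmatrix}0&v\\ u&w\end{pmatrix}.
\]
Using Lemma~\ref{lem:recipes}, let each output $j$ require that all amounts it receives with the same label are equal. Every label occurs at $j$ because of the copy pools. Call the common amounts $y^j_0,\dots,y^j_r$. Let $j$ also require
\begin{equation}\label{eq:cone}
\begin{aligned}
y^j_v&\le y^j_0&&\text{for every }v,\\
y^j_v&=y^j_0&&\text{for every constraint }x_v=1,\\
y^j_u+y^j_v&=y^j_w&&\text{for every constraint }x_u+x_v=x_w.
\end{aligned}
\end{equation}
All these conditions are homogeneous and linear, and there are polynomially many of them.

Suppose that $\xi$ solves $\Phi$. Put $y^j=t_j(1,\xi_1,\dots,\xi_r)$, with $t_j>0$ chosen so that $F_j=1$. Then \eqref{eq:cone} holds. Both columns of a copy pool are multiples of $(1,\xi_v)$. The columns of a product pool are $t_j(1,\xi_u)$ and $t_{j'}(\xi_v,\xi_w)=t_{j'}\xi_v(1,\xi_u)$. All matrices thus have rank at most one, and $\OPT=n$.

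Conversely, suppose that a feasible flow serves two outputs $j<j'$. The first line of \eqref{eq:cone} gives $y^j_0>0$ and $y^{j'}_0>0$. The matrices of their copy pools are singular, so
\[
\xi_v:=y^j_v/y^j_0=y^{j'}_v/y^{j'}_0\qquad\text{for all }v.
\]
By \eqref{eq:cone}, $\xi$ lies in $[0,1]^r$ and satisfies the linear constraints of $\Phi$. The matrices of the product pools are singular too, so $y^j_0y^{j'}_w=y^j_uy^{j'}_v$. This says that $\xi_w=\xi_u\xi_v$. Hence $\xi$ solves $\Phi$. If $\Phi$ is unsatisfiable, every feasible flow therefore serves at most one output, and $\OPT\le1$. Lemma~\ref{lem:unit} gives the hardness claim.

Finally, let $\Phi$ be $e=1$, $h+h=e$, $xx=h$. It is satisfiable, so $\OPT=n$. A rational feasible flow serving two outputs would give a rational solution of $\Phi$, and there is none.
\end{proof}

\begin{corollary}
On networks with $n\ge2$ outputs, $\OPT$ is not certifiable within any $\rho<n$ unless $\NP=\ER$. No polynomial-time algorithm approximates it within any $\rho<n$ unless $\textsf{P}=\ER$.
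\end{corollary}

\section{Pooling Networks with Guaranteed Rational Approximations}\label{sec:one}
The networks of Theorem~\ref{thm:exact} have a single attribute. We show that in this case the numerical obstruction vanishes once we give up an exponentially small fraction of the profit. The quality bounds are still met exactly.

\begin{theorem}\label{thm:one}
For every network with one attribute and every $\varepsilon\in(0,1)$, there is a rational feasible flow of profit at least $(1-\varepsilon)\OPT$ whose size is polynomial in the size of the network and $\log(1/\varepsilon)$. In particular, $\OPT$ is certifiable within $1/(1-\varepsilon)$.
\end{theorem}

We start with a way to correct a mixture by discarding a little of it.

\begin{lemma}\label{lem:trim}
Let $z_1,\dots,z_m,t$ be reals and let $\gamma>0$. Suppose that each $z_k$ either equals $t$ or is at distance at least $\gamma$ from $t$. Let $a\in\mathbb{R}^m_{\ge0}$ and $D=\sum_ka_k(z_k-t)$. Then some $a'$ with $0\le a'\le a$ satisfies
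\[
\sum_ka'_k(z_k-t)=0\qquad\text{and}\qquad\sum_ka'_k\ge\sum_ka_k-|D|/\gamma.
\]
\end{lemma}
\begin{proof}
If $D=0$, take $a'=a$. Otherwise, by symmetry, let $D>0$. Put $D^+=\sum_{k:z_k>t}a_k(z_k-t)\ge D$, and multiply each $a_k$ with $z_k>t$ by $1-D/D^+$. The weighted sum becomes $0$. The weight removed is $(D/D^+)\sum_{k:z_k>t}a_k\le D/\gamma$.
\end{proof}

Such a correction is expensive when a pool quality is very close to a bound without being equal to it. A pigeonhole argument over scales lets us avoid this situation.

\begin{lemma}\label{lem:round}
Consider a network with one attribute and $\ell$ pools, in which all input qualities and finite bounds are integers. Let $R\ge2$ be an integer and let $f$ be a feasible flow. Then there is a feasible flow $g\le f$ with $|g|\ge(1-2/R)|f|$ whose pool qualities can be chosen as integer multiples of $R^{-(2\ell+4)}$.
\end{lemma}
\begin{proof}
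Let $q$ be pool qualities for $f$, with $q_p=0$ for empty pools. Let $d_p$ be the distance from $q_p$ to the nearest integer. The $\ell+1$ intervals $(R^{-k-1},R^{-k}]$ for $1\le k\le\ell+1$ are disjoint, so one of them contains no $d_p$. Write it as $(\eta,\gamma]$, where $\eta=\gamma/R$.

If $d_p\le\eta$, let $q'_p$ be an integer nearest to $q_p$ and put $\gamma_p=1$. If $d_p>\gamma$, let $q'_p$ be a multiple of $\eta^2$ nearest to $q_p$ and put $\gamma_p=\gamma$. Both $1$ and $\gamma$ are multiples of $\eta^2$, so in the second case $q'_p$ is at distance at least $\gamma$ from every integer. In both cases, then:
\begin{enumerate}
\item[(a)] $|q_p-q'_p|\le\eta\gamma_p\le\eta$;
\item[(b)] every integer either equals $q'_p$ or is at distance at least $\gamma_p\ge\gamma$ from it.
\end{enumerate}
Each $q'_p$ is a multiple of $R^{-(2\ell+4)}$. We construct a flow $g$ with these qualities in three steps.

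\emph{Pools.} By \eqref{eq:pool}, we have $\sum_if_{ip}(\lambda_i-q'_p)=F_p(q_p-q'_p)$. By (b), we may apply Lemma~\ref{lem:trim} to the inflows of $p$, with target $q'_p$ and gap $\gamma_p$. This gives inflows $h_{ip}\le f_{ip}$ with $\sum_ih_{ip}(\lambda_i-q'_p)=0$. By (a), their total is at least $(1-\eta)F_p$.

\emph{Outputs.} Fix $j$, and put $a_p=(1-\eta)f_{pj}$ and $M=\sum_pa_p$. These inflows satisfy \eqref{eq:out} for the qualities $q$. If they also satisfy it for $q'$, put $g_{pj}=a_p$. Otherwise they violate a bound $t\in\{\lo_j,\hi_j\}$, and (a) gives $|\sum_pa_p(q'_p-t)|\le\eta M$. By (b), we may apply Lemma~\ref{lem:trim} with target $t$ and gap $\gamma$. This gives $g_{pj}\le a_p$ with $\sum_pg_{pj}(q'_p-t)=0$ and total at least $(1-1/R)M$. Since $\lo_j\le t\le\hi_j$, both bounds now hold.

\emph{Conservation.} The outflow of pool $p$ is now at most $(1-\eta)F_p$. Scale the inflows $h_{ip}$ down by a common factor to match it, and call the results $g_{ip}$. This preserves \eqref{eq:pool} for $q'_p$.

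Since $g\le f$, all capacities hold. Finally, $|g|\ge(1-\eta)(1-1/R)|f|\ge(1-2/R)|f|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Multiply all input qualities and finite bounds by a common denominator. This leaves the feasible flows unchanged. If $\OPT=0$, take the zero flow. Otherwise, Proposition~\ref{prop:dg} gives a rational $v$ of polynomial size with $0<v\le\OPT$. Let $W=\max_e|w_e|$, let $U$ be the total capacity of the outputs, and put
\[
R=\max\{2,\lceil4WU/(\varepsilon v)\rceil\}.
\]
Apply Lemma~\ref{lem:round} to an optimal flow $f$. The difference $f-g$ is non-negative, is conserved at the pools, and has throughput at most $2U/R$. Every unit of flow uses two arcs, so the loss in profit is at most $4WU/R\le\varepsilon\OPT$.

Now fix the pool qualities to be the numbers $q'_p$. They are bounded by $1+\max_i|\lambda_i|$ in absolute value, and their size is polynomial in the size of the network and $\log R$. With these numbers fixed, \eqref{eq:pool} and \eqref{eq:out} are linear in the flow. The resulting linear program is bounded, and $g$ is feasible for it. It therefore has an optimal vertex of polynomial size \cite[Chapter 10]{Schrijver}, which is the required flow.
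\end{proof}

\section{Hardness of Approximation with Two Attributes}\label{sec:two}
With two attributes, qualities are points in the plane. An output can then force two of them to be collinear with a fixed point, and no small change in the flows repairs a violation of this condition.

\begin{theorem}\label{thm:two}
There is a constant $\delta>0$ for which it is $\ER$-hard to distinguish networks with two attributes and $\OPT=n$ from those with $\OPT\le(1-\delta)n$. This holds with outputs of in-degree two, and with input qualities and bounds from a fixed finite set.
\end{theorem}

A \emph{diagram} consists of pools and tests. Each pool has a \emph{range}, which is a segment or rectangle in the plane with rational vertices. A \emph{test} $\langle P,b,Q\rangle$ consists of two distinct pools $P,Q$ and a point $b\in\mathbb{Q}^2$. A \emph{placement} puts each pool at a point of its range. It \emph{passes} the test if $b$ lies on the closed segment between the positions of $P$ and $Q$.

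\begin{lemma}\label{lem:diagram}
From a diagram with $n$ tests one can construct in polynomial time a network with two attributes and $n$ outputs in which $\OPT$ is the maximum number of tests passed by a placement.
\end{lemma}
\begin{proof}
Give each pool one private input for each vertex of its range, with that vertex as its quality. Turn each test $\langle P,b,Q\rangle$ into an output $j$ of capacity $1$, fed by $P$ and $Q$, with $\lo_j=\hi_j=b$. Set all other capacities to $n$.

In a feasible flow, the quality of every non-empty pool lies in its range. Place the empty pools anywhere in their ranges. Every served output then corresponds to a passed test, and contributes at most $1$ to the throughput.

Conversely, take a placement. Fill the output of each passed test with one unit, using the weights that express $b$ as a convex combination of the two positions. Supply each pool from its inputs in proportions that give its position. This flow is feasible.
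\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take an \textsc{etr-inv} instance with $m$ constraints. Rewrite each constraint $x=1$ as $xx=1$, which is equivalent on $[1/2,2]$. For each variable $x$, create a pool $P_x$ with range $[1/2,2]\times\{0\}$, and write its position as $(x,0)$. For each constraint we add new pools and tests. We show that the new pools can be placed to pass all these tests if and only if the constraint holds.

\emph{Inversion.} For $xy=1$, add a pool $V$ with range $\{0\}\times[1,2]$, a pool $Y$ with range $[4,6]\times\{-2\}$, and the tests
\[
\langle P_x,(\tfrac14,1),V\rangle,\qquad\langle P_y,(3,-1),Y\rangle,\qquad\langle V,(2,0),Y\rangle.
\]
Write $V=(0,t)$ and $Y=(s,-2)$. In the first test, the first coordinate forces weight $1/(4x)\in(0,1)$ on $P_x$. So this test is passed if and only if $t=4x/(4x-1)$, a value in $[8/7,2]$. The second test is passed if and only if $s=6-y$, a value in $[4,11/2]$. In the third test, the weight on $Y$ must be $2/s\in(0,1)$. So this test is passed if and only if $t(s-2)=4$. After substituting for $t$ and $s$, the last equation reads $4x(4-y)=4(4x-1)$, that is, $xy=1$.

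\emph{Addition.} For $x+y=z$, add pools $X,Y,Z$ with range $[-6,6]\times\{2\}$ and a pool $W$ with range $[0,1]\times[3,4]$. The three tests
\[
\langle P_x,(-2,1),X\rangle,\qquad\langle P_z,(0,\tfrac43),Z\rangle,\qquad\langle P_y,(2,1),Y\rangle
\]
are passed if and only if $X=(-4-x,2)$, $Z=(-z/2,2)$ and $Y=(4-y,2)$. These points lie in the ranges. Add three more tests,
\[
\langle X,(-1,3),W\rangle,\qquad\langle Z,(0,3),W\rangle,\qquad\langle Y,(1,3),W\rangle.
\]
Write $W=(s,3+d)$ with $s,d\in[0,1]$. The segment from a point $(\xi,2)$ to $W$ has exactly one point at height $3$, and its first coordinate is $(d\xi+s)/(1+d)$. So the last three tests say that
\[
s-d(4+x)=-(1+d),\qquad s-dz/2=0,\qquad s+d(4-y)=1+d.
\]
Take the difference and the sum of the two outer equations. This gives the equivalent system
\[
d(6+x-y)=2,\qquad 2s=d(x+y),\qquad 2s=dz.
\]
Its first equation gives $d\ne0$, and the other two then give $x+y=z$. Conversely, if $x+y=z$, then $d=2/(6+x-y)$ and $s=dz/2$ solve the system. Both lie in $[0,1]$, because $6+x-y\ge9/2$ and $z\le2$.

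The diagram has $n\le6m$ tests. If the instance is satisfiable, some placement passes all of them. Suppose instead that every assignment violates at least $(1-c)m$ constraints. Then every placement fails at least $(1-c)m\ge(1-c)n/6$ tests, since different constraints have disjoint sets of tests. Theorem~\ref{thm:stade} and Lemma~\ref{lem:diagram} complete the proof, with $\delta=(1-c)/6$.
\end{proof}

Theorem~\ref{thm:one} also fails for two attributes without any complexity assumption.

\begin{example}
Apply the construction to $xy=1$ and $x+x=y$. The only solution has $x=1/\sqrt2$. The network has nine outputs and $\OPT=9$. Suppose a feasible flow serves all nine outputs. Then $P_x$ is non-empty, since it has positive weight in the first inversion test, and its quality is $(1/\sqrt2,0)$. So every rational feasible flow has profit at most $8$.
\end{example}

Some authors allow upper bounds only. The condition $(q_1,q_2)=(b_1,b_2)$ is equivalent to $q_1\le b_1$, $q_2\le b_2$ and $-q_1-q_2\le-b_1-b_2$. In that model, Theorem~\ref{thm:two} therefore holds with three attributes.

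\section{Conclusions}\label{sec:conclusions}
The pooling problem is $\ER$-complete as soon as there is one attribute and pools can both mix and split. It is also $\ER$-complete with two outputs, or with two pools (Appendix~\ref{apx:pools}). In terms of the number $n$ of outputs, the best approximation factor is exactly $n$, both for algorithms (unless $\textsf{P}=\ER$) and for short certificates (unless $\NP=\ER$). All these lower bounds concern flows that meet the quality bounds exactly, as the standard model requires.

Several questions remain. We do not know the best certifiable factor for two attributes. Theorem~\ref{thm:two} gives only a small constant, and the truth may grow with $n$. In the model with upper bounds only, Theorems~\ref{thm:one} and~\ref{thm:two} leave the case of exactly two attributes open. Our regular networks also need not be planar, and we do not know the complexity of planar regular networks.

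\begin{thebibliography}{99}
\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery problem is $\ER$-complete. \emph{Journal of the ACM}, 69(1), 2022.
\bibitem{AH} M.~Alfaki and D.~Haugland. Strong formulations for the pooling problem. \emph{Journal of Global Optimization}, 56(3):897--916, 2013.
\bibitem{BM} R.~Baltean-Lugojan and R.~Misener. Piecewise parametric structure in the pooling problem: from sparse strongly-polynomial solutions to NP-hardness. \emph{Journal of Global Optimization}, 71:655--690, 2018.
\bibitem{BKR} N.~Boland, T.~Kalinowski, and F.~Rigterink. A polynomially solvable case of the pooling problem. \emph{Journal of Global Optimization}, 67(3):621--630, 2017. arXiv:1508.03181.
\bibitem{Canny} J.~Canny. Some algebraic and geometric computations in PSPACE. In \emph{Proceedings of STOC}, 1988.
\bibitem{DG} S.~S. Dey and A.~Gupte. Analysis of MILP techniques for the pooling problem. \emph{Operations Research}, 63(2):412--427, 2015.
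\bibitem{DKS} S.~S. Dey, B.~Kocuk, and A.~Santana. Convexifications of rank-one-based substructures in QCQPs and applications to the pooling problem. \emph{Journal of Global Optimization}, 77:227--272, 2020.
\bibitem{DHKMV} J.~Dorfer, B.~Hahn, J.~C. Kirn, T.~Miltzow, and B.~Vogtenhuber. Hardness of approximation in $\ER$: collinearity logic, order types, and stretchability. arXiv:2612.05853, 2026.
\bibitem{GADC} A.~Gupte, S.~Ahmed, S.~S. Dey, and M.~S. Cheon. Relaxations and discretizations for the pooling problem. \emph{Journal of Global Optimization}, 67(3):631--669, 2017.
\bibitem{Haugland} D.~Haugland. The computational complexity of the pooling problem. \emph{Journal of Global Optimization}, 64(2):199--215, 2016.
\bibitem{HH} D.~Haugland and E.~M.~T. Hendrix. Pooling problems with polynomial-time algorithms. \emph{Journal of Optimization Theory and Applications}, 170(2):591--615, 2016.
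\bibitem{Haverly} C.~A. Haverly. Studies of the behavior of recursion for the pooling problem. \emph{ACM SIGMAP Bulletin}, 25:19--28, 1978.
\bibitem{Mnev} N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Mathematics 1346. Springer, 1988.
\bibitem{SCM} M.~Schaefer, J.~Cardinal, and T.~Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006, 2024.
\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Stade} J.~Stade. Probabilistically checkable proofs for the existential theory of the reals. arXiv:2605.23517, 2026.
\end{thebibliography}

\appendix
\section{Networks with Two Pools}\label{apx:pools}
With a single pool, the problem becomes a linear program once the set of served outputs is fixed \cite{Haugland,BKR}. It is therefore in \NP. A second pool changes this.

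\begin{proposition}
\pooling\ is $\ER$-complete on networks with two pools and upper bounds only.
\end{proposition}
\begin{proof}
Let $\Phi$ be a unit system in variables $x_1,\dots,x_r$. Create two pools, each with $r+1$ private inputs labelled $0,\dots,r$, and join both pools to all outputs. For a given output, let $y,y'\in\mathbb{R}^{r+1}$ be the vectors of amounts that it receives through the two pools.

Using Lemma~\ref{lem:recipes}, create a \emph{main output} that requires $y=y'$ and the conditions \eqref{eq:cone} on $y$. For each constraint $x_ux_v=x_w$, create an output that requires $y_u=y'_0$ and $y_w=y'_v$. Outputs have capacity $1$, and all other capacities are $n$. We claim that $\OPT=n$ if and only if $\Phi$ is satisfiable.

Suppose that all outputs are served. The main output shows that both pools are non-empty and have the same composition. This composition is proportional to a vector $(1,\xi)$, where $\xi\in[0,1]^r$ satisfies the linear constraints of $\Phi$. The output for $x_ux_v=x_w$ thus has $y=\alpha(1,\xi)$ and $y'=\beta(1,\xi)$, with $\alpha,\beta\ge0$ not both zero. Its conditions read $\alpha\xi_u=\beta$ and $\alpha\xi_w=\beta\xi_v$. The first forces $\alpha>0$, and the second then gives $\xi_w=\xi_u\xi_v$.

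Conversely, let $\xi$ solve $\Phi$, and give both pools the composition proportional to $(1,\xi)$. Fill the main output from the two pools in the ratio $1:1$. Fill the output for $x_ux_v=x_w$ in the ratio $1:\xi_u$. This flow is feasible and has throughput $n$.
\end{proof}

\end{document}
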